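\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\wco}{\mathsf{wCop}}
\DeclareMathOperator{\sco}{\mathsf{sCop}}
\newcommand{\win}{\mathsf{CopWin}}
\let\le\leqslant
\let\ge\geqslant

\title{Short proofs for coarse cops and robber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esperet, Gahlawat, and Giocanti proved that a quasi-isometric embedding of a graph $G$ into a graph $H$ forces the inequalities $\wco(G)\le\wco(H)$ and $\sco(G)\le\sco(H)$ between their weak and strong cop numbers. We give a short self-contained proof of this theorem, in which each cop maintains a single inequality. We also shorten the proofs of their lower bounds.
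\begin{itemize}
\item The treewidth of a finite asymptotic minor bounds the weak cop number from below. We obtain this by updating the cops' positions one at a time.
\item The same robber strategy shows that $\sco(\mathbb Z^2)=\infty$, and that graphs of strong cop number 1 are hyperbolic.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Lee, Mart\'inez-Pedroza, and Rodr\'iguez-Quinche \cite{LMR} adapted the game of cops and robber to the large-scale geometry of infinite graphs. In their game, cops of speed $s_c$ and reach $\rho$ try either to capture a robber of speed $s_r$ or to expel him for good from a ball of radius $R$. The cops select $s_c$ and $\rho$, and the robber selects $s_r$ and $R$. The number of cops needed in a graph $G$ is the \emph{weak cop number} $\wco(G)$ when the selection is made in the order $s_c,\rho,s_r,R$, and the \emph{strong cop number} $\sco(G)$ when it is made in the order $s_c,s_r,\rho,R$.

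\subsection*{Quasi-isometry}
Both numbers are monotone under taking quasi-retracts \cite[Theorem E]{LMR}. Answering a question of Cornect and Mart\'inez-Pedroza \cite{CM}, Esperet, Gahlawat, and Giocanti showed that no retraction is needed. Our main purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{EGG}}]\label{thm:qi}
Let $G$ and $H$ be connected graphs such that $G$ embeds quasi-isometrically into $H$. Then $\wco(G)\le\wco(H)$ and $\sco(G)\le\sco(H)$.
\end{theorem}

The difficulty is to follow a cop of $H$, at bounded speed, by a cop of $G$. The nearest point in the image of $G$ will not do, as it can jump arbitrarily far in one step. The proof in \cite{EGG} chases this point: it introduces two kinds of safe states, and analyses a recovery phase of many rounds each time safety is lost. We instead attach to each vertex of $H$ a \emph{set} of shadows in $G$, defined by one inequality. A cop who stands on a shadow can always reach a new shadow in a single move, so there are no states or phases to analyse.

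\subsection*{Asymptotic minors}
The other long proof in \cite{EGG} is that of the following lower bound.

\begin{theorem}[{\cite[Theorem 1.4]{EGG}}]\label{thm:minor}
Every finite asymptotic minor $F$ of a connected graph $G$ satisfies $\tw(F)\le\wco(G)$.
\end{theorem}

As in \cite{EGG}, the robber is guided by a haven of $F$. The original argument separates the cops who guard an edge from the others and runs through eight claims. Treating all cops alike reduces it to one claim.

\subsection*{The grid and hyperbolicity}
The strategy behind Theorem \ref{thm:minor} also wins the strong game, provided the size of the fat minors is linear in their fatness. It therefore replaces the two further strategies used in \cite{EGG} for the next result.

\begin{theorem}[{\cite[Theorems 1.6 and 1.2]{EGG}, \cite{AK}}]\label{thm:strong}
\leavevmode
\begin{enumerate}
\item[(i)] The grid $\mathbb Z^2$ has infinite strong cop number.
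\item[(ii)] The connected graphs of strong cop number $1$ are exactly the hyperbolic ones.
\end{enumerate}
\end{theorem}

\subsection*{Organization of the paper}
Section \ref{sec:prel} recalls the game. Section \ref{sec:qi} contains the whole proof of Theorem \ref{thm:qi}, and uses no outside result. Theorems \ref{thm:minor} and \ref{thm:strong} are proved in Sections \ref{sec:minor} and \ref{sec:strong}, independently of Section \ref{sec:qi}. Section \ref{sec:alt} comments on variants of the game.

\subsection*{Related work}
To our knowledge, the proofs in \cite{EGG} are the only earlier proofs of Theorems \ref{thm:qi} and \ref{thm:minor}. Copying a strategy through shadows is the classical argument for retracts \cite{BI}, whose coarse version is in \cite{LMR}. The idea that a shadow may lag by an amount proportional to the cop's distance from the image of $G$ is due to \cite{EGG}. What we add is the definition of shadows in Section \ref{sec:qi}, together with Claim \ref{cl:move}. The function $\Phi_c$ used there is an infimal convolution, familiar from Lipschitz extension \cite{McS}.

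In Section \ref{sec:minor}, the projection of the cops to $F$ comes from \cite{EGG}, where an interpolation between two sets of positions is also carried out, over the guarded edges. Grouping stages into blocks is the meta-stage technique of Appenzeller and Klinge \cite{AK}, who obtained Theorem \ref{thm:strong} independently of \cite{EGG}. The earlier proofs of part (ii) invoke hyperbolicity criteria of Bowditch (in \cite{EGG}) and Papasoglu (in \cite{AK}), while ours starts from slim triangles.

\section{Preliminaries}\label{sec:prel}

\subsection{Graphs}
Games are played on connected graphs, which need not be locally finite. We write $d_G$, or simply $d$, for the distance in $G$, and $N^a[x]$ for the set of vertices within distance $a$ of $x$. A \emph{geodesic} is a shortest path. Paths of length $0$ are allowed.

\subsection{Cops and robber}
Fix integers $k,s_c,s_r,R\ge1$ and $\rho\ge0$, and a vertex $v$ of $G$. First $k$ cops, and then the robber, are placed on vertices. Each \emph{stage} begins with every cop moving a distance at most $s_c$. If a cop is now within distance $\rho$ of the robber, the robber is \emph{captured}. Otherwise he ends the stage by following a path of length at most $s_r$, all of whose vertices are at distance more than $\rho$ from all cops. The cops \emph{protect} $N^R[v]$ if they capture the robber, or if he ends only finitely many stages in this ball. The graph is $\win(k,s_c,\rho,s_r,R)$ if for every $v$ the cops have a strategy that protects $N^R[v]$.

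\subsection{The weak and strong cop numbers}
The numbers $\wco(G)$ and $\sco(G)$ are the least $k$ for which, respectively,
\begin{align*}
&\exists s_c\ \exists\rho\ \forall s_r\ \forall R:\quad G\text{ is }\win(k,s_c,\rho,s_r,R),\\
&\exists s_c\ \forall s_r\ \exists\rho\ \forall R:\quad G\text{ is }\win(k,s_c,\rho,s_r,R).
\end{align*}
The value is $\infty$ when no $k$ works.

\section{Quasi-isometric embeddings}\label{sec:qi}

A map $h\colon V(G)\to V(H)$ is a \emph{quasi-isometric embedding} if there is a constant $C\ge1$, which we may take to be an integer, such that
\[
\tfrac1C\,d_G(y,z)-C\le d_H(h(y),h(z))\le C\,d_G(y,z)+C\qquad\text{for all }y,z\in V(G).
\]

\begin{proof}[Proof of Theorem \ref{thm:qi}]
Fix such $h$ and $C$. For $c\in V(H)$ and $y\in V(G)$, put $f_c(y)=C\,d_H(c,h(y))+C^2$. The left inequality above and the triangle inequality in $H$ give
\begin{equation}\label{eq:f}
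d_G(y,z)\le f_c(y)+f_c(z).
\end{equation}
Define
\[
m_c=\min_{q\in V(G)}f_c(q)\qquad\text{and}\qquad
\Phi_c(x)=\min_{p\in V(G)}\bigl(d_G(x,p)+2f_c(p)\bigr).
\]
These are minima of positive integers, so they are attained. Call $x\in V(G)$ a \emph{shadow} of $c$ if
\[
\Phi_c(x)\le 6m_c.
\]
Since $\Phi_c\le2f_c$, every vertex $p$ with $f_c(p)\le3m_c$ is a shadow of $c$. In particular, shadows exist.

\begin{claim}\label{cl:near}
If $x$ is a shadow of $c$, then $d_G(x,y)\le7f_c(y)$ for all $y\in V(G)$.
\end{claim}

\begin{proof}
Let $p$ attain $\Phi_c(x)$. By \eqref{eq:f},
\[
d_G(x,y)\le d_G(x,p)+f_c(p)+f_c(y)\le 6m_c+f_c(y)\le7f_c(y).\qedhere
\]
\end{proof}

\begin{claim}\label{cl:move}
If $x$ is a shadow of $b$ and $d_H(b,c)=s$, then $c$ has a shadow within distance $8Cs$ of $x$.
\end{claim}

\begin{proof}
Let $p$ attain $\Phi_c(x)$ and let $q$ attain $m_c$. By the choice of $p$ and by \eqref{eq:f},
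\[
d_G(x,p)+2f_c(p)\le d_G(x,q)+2m_c\le d_G(x,p)+f_c(p)+3m_c.
\]
Hence $f_c(p)\le3m_c$, so $p$ is a shadow of $c$, and we are done if $d_G(x,p)\le8Cs$. Otherwise, walk $8Cs$ steps from $x$ along a geodesic to $p$, and call the vertex reached $x'$. As $|f_c-f_b|\le Cs$ everywhere,
\[
\Phi_c(x')\le\Phi_c(x)-8Cs\le\Phi_b(x)-6Cs\le6(m_b-Cs)\le6m_c.\qedhere
\]
\end{proof}

We now show that
\begin{equation}\label{eq:transfer}
\begin{split}
&\text{if $H$ is }\win(k,\ s_c,\ \rho,\ 2Cs_r,\ CR+C),\\
&\text{then $G$ is }\win(k,\ 8Cs_c,\ 7C(\rho+2C),\ s_r,\ R).
\end{split}
\end{equation}
To protect $N^R[v]$, the cops of $G$ simulate a game in $H$. When the robber is at $r$, the simulated robber is at $h(r)$, and the simulated cops follow a strategy protecting $N^{CR+C}[h(v)]$. Each real cop starts on a shadow of the corresponding simulated cop, and moves to a shadow of that cop's new position in every stage. Claim \ref{cl:move} says that speed $8Cs_c$ suffices for this.

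Consider a stage in which the real robber is not captured, and let $y_0,\dots,y_\ell$ be the path he follows, where $0\le\ell\le s_r$. If a simulated cop is at $c$ and the corresponding real cop is at $x$, then Claim \ref{cl:near} gives
\[
7f_c(y_j)\ge d_G(x,y_j)>7C(\rho+2C),\qquad\text{so}\qquad d_H(c,h(y_j))>\rho+C
\]
for every $j$. Join consecutive vertices of $h(y_0),\dots,h(y_\ell)$ by geodesics of $H$, each of length at most $2C$. The resulting walk has length at most $2Cs_r$. Each of its vertices is within distance $C$ of some $h(y_j)$, hence at distance more than $\rho$ from all simulated cops. So the simulated robber is not captured either, and his move is legal.

Thus, if the real robber is never captured, the simulated robber ends only finitely many stages in $N^{CR+C}[h(v)]$. This ball contains $h(N^R[v])$, so the real robber ends only finitely many stages in $N^R[v]$. This proves \eqref{eq:transfer}.

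In \eqref{eq:transfer}, the number of cops is unchanged, and each of the other four parameters is converted without reference to the rest. The cops can therefore convert each parameter at the moment it is chosen, in either order of choice. Both inequalities of the theorem follow.
\end{proof}

\section{Weak cop numbers and asymptotic minors}\label{sec:minor}

Let $F$ be a finite graph and $D\ge1$ an integer. A \emph{$D$-fat $F$-minor} in $G$ is a family of non-empty connected subgraphs $C_u$, for $u\in V(F)$, and paths $P_e$, for $e\in E(F)$, with two properties. First, $P_{uw}$ joins $C_u$ to $C_w$, and its interior avoids all the subgraphs $C_t$. Second, distinct members of the family are at distance at least $D$ in $G$, except for the pairs $C_u,P_e$ with $u\in e$. We write $M$ for the union of the family and $|M|$ for its number of vertices. Shrinking each $C_u$ to a finite tree containing the ends of its paths, we can always make $M$ finite. If $G$ has a $D$-fat $F$-minor for every $D$, then $F$ is an \emph{asymptotic minor} of $G$.

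We use the treewidth $\tw(F)$ through the existence of a haven of order $\tw(F)+1$.

\begin{theorem}[Seymour and Thomas \cite{ST}]\label{thm:haven}
Let $F$ be a finite graph. To each $X\subseteq V(F)$ with $|X|\le\tw(F)$ one can assign the vertex set $\beta(X)$ of a component of $F-X$, so that every union $\beta(X)\cup\beta(Y)$ induces a connected subgraph.
\end{theorem}

All our lower bounds come from the next statement. The weak game needs only $\tau=1$.

\begin{proposition}\label{prop:robber}
Let $k<\tw(F)$, let $\tau\ge1$ be an integer, and put $a=2\tau s_c+\rho$. Suppose that $G$ has a $D$-fat $F$-minor $M$ with $D>2a$ and $|M|\le\tau s_r$. Then the robber can remain in $M$ forever without being captured by $k$ cops. In particular, $G$ is not $\win(k,s_c,\rho,s_r,R)$ for large $R$.
\end{proposition}

\begin{proof}
For $U\subseteq V(F)$, let $M[U]$ be the union of the $C_u$ with $u\in U$ and the $P_e$ with both ends of $e$ in $U$. It is connected whenever $F[U]$ is.

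As $D>2a$, a ball $N^a[z]$ of $G$ meets at most one $C_u$ and at most one $P_e$, and if it meets both then $u\in e$. Let $\varphi(z)=u$ if it meets $C_u$. Failing that, let $\varphi(z)$ be an end of $e$ if it meets $P_e$, and any vertex of $F$ otherwise. Then
\begin{equation}\label{eq:label}
M[U]\text{ avoids }N^a[z]\text{ whenever }\varphi(z)\notin U.
\end{equation}
Take $\beta$ from Theorem \ref{thm:haven}. For each $\mathbf x=(x_1,\dots,x_k)\in V(G)^k$, write $\varphi(\mathbf x)=\{\varphi(x_1),\dots,\varphi(x_k)\}$ and pick a vertex $r(\mathbf x)$ of $M[\beta(\varphi(\mathbf x))]$.

\begin{claim}\label{cl:path}
For all $\mathbf x,\mathbf y\in V(G)^k$, some path of $M$ from $r(\mathbf x)$ to $r(\mathbf y)$ avoids $N^a[x_i]\cap N^a[y_i]$ for every $i$.
\end{claim}

\begin{proof}
Put $X_0=\varphi(\mathbf x)$, $X_{k+1}=\varphi(\mathbf y)$, and
\[
X_j=\{\varphi(y_1),\dots,\varphi(y_j),\ \varphi(x_j),\dots,\varphi(x_k)\}\qquad(1\le j\le k).
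\]
These sets have size at most $k+1\le\tw(F)$. For $0\le j\le k$, consider the connected graph $M_j=M[\beta(X_j)\cup\beta(X_{j+1})]$. The set $X_j\cap X_{j+1}$ contains $\varphi(y_i)$ for $i\le j$ and $\varphi(x_i)$ for $i>j$. By \eqref{eq:label}, $M_j$ therefore avoids every $N^a[x_i]\cap N^a[y_i]$. Since $M_{j-1}$ and $M_j$ share $M[\beta(X_j)]$, the union $M_0\cup\dots\cup M_k$ is connected, and it contains $r(\mathbf x)$ and $r(\mathbf y)$.
\end{proof}

Divide the game into blocks of $\tau$ consecutive stages. Let $\mathbf x^0$ list the initial positions of the cops, and for $n\ge1$ let $\mathbf x^n$ list their positions after their first move in block $n$. The robber starts at $r(\mathbf x^0)$. During block $n$ he follows the path from $r(\mathbf x^{n-1})$ to $r(\mathbf x^n)$ given by Claim \ref{cl:path}, and waits at its end. He arrives in time because $|M|\le\tau s_r$. Throughout the block, the $i$-th cop is within distance $2\tau s_c$ of both $x_i^{n-1}$ and $x_i^n$. Every vertex within reach of this cop thus lies in $N^a[x_i^{n-1}]\cap N^a[x_i^n]$, which the path avoids.
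\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minor}]
Given $k<\tw(F)$, $s_c$ and $\rho$, take a finite $D$-fat $F$-minor $M$ with $D>4s_c+2\rho$. Apply Proposition \ref{prop:robber} with $\tau=1$ and $s_r=|M|$.
\end{proof}

The applications of Theorem \ref{thm:minor} in \cite[Theorems 1.3 and 1.5]{EGG} go through unchanged. A connected graph that is not quasi-isometric to a tree has $K_3$ as an asymptotic minor \cite{GP}, so its weak cop number is at least $2$. A locally finite Cayley graph of a finitely presented group that is not virtually free has every finite grid as an asymptotic minor \cite{AH}, so its weak cop number is infinite. Lehner \cite{Leh} has given a short direct proof of the latter conclusion which does not need a finite presentation.

\section{Strong cop numbers}\label{sec:strong}

Call an asymptotic minor $F$ of $G$ \emph{linear} if there is an integer $K$ such that, for infinitely many $D$, some $D$-fat $F$-minor in $G$ has at most $KD$ vertices.

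\begin{corollary}\label{cor:linear}
If $F$ is a linear asymptotic minor of $G$, then $\tw(F)\le\sco(G)$.
\end{corollary}

\begin{proof}
Let $k<\tw(F)$. Given $s_c$, put $s_r=5Ks_c$. Given $\rho$, choose $D>20s_c+10\rho$ as in the definition, and put $\tau=\lceil D/(5s_c)\rceil$. Then $KD\le\tau s_r$ and $4\tau s_c+2\rho\le\frac45D+4s_c+2\rho<D$, so Proposition \ref{prop:robber} applies.
\end{proof}

\subsection{The 2-dimensional grid}
Recall that the $n\times n$ grid has treewidth $n$ for $n\ge2$.

\begin{proof}[Proof of Theorem \ref{thm:strong}(i)]
Draw the $n\times n$ grid $F$ in $\mathbb Z^2$, scaled so that each edge is a segment of length $3D$. Let $P_e$ be the middle third of the segment $e$, and let $C_u$ be the union of the outer thirds containing $u$. This is a $D$-fat $F$-minor with at most $6n^2D$ vertices. By Corollary \ref{cor:linear}, $\sco(\mathbb Z^2)\ge n$ for all $n\ge2$.
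\end{proof}

\subsection{Hyperbolicity}
A triangle whose sides are geodesics is \emph{$\delta$-slim} if each vertex of each side is within distance $\delta$ of another side. A graph is \emph{hyperbolic} if one $\delta$ works for all such triangles. The next fact also follows from a stronger result of Hume and Mackay \cite[Proposition 5.1]{HM}. We prove it directly, by the standard device of truncating a thick triangle (compare \cite[Chapter III.H.2]{BH}).

\begin{proposition}\label{prop:triangle}
If a connected graph $G$ is not hyperbolic, then $K_3$ is a linear asymptotic minor of $G$.
\end{proposition}

\begin{proof}
For arbitrarily large integers $\delta\ge5$, some triangle is $\delta$-slim but not $(\delta-1)$-slim. Name its sides $A$ (from $x$ to $y$), $X$ (from $x$ to $z$) and $Y$ (from $y$ to $z$) so that $d(p,q)=d(p,X\cup Y)=\delta$ for some $p\in A$ and $q\in X$. The ball $B=N^{\delta-1}[p]$ avoids $X\cup Y$, and $A-B$ consists of two geodesics $A_x\ni x$ and $A_y\ni y$.

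A \emph{link} is a path of length at most $\delta$ inside $N^{5\delta}[p]\setminus B$. By slimness, each vertex $w$ of a side with $2\delta\le d(p,w)\le4\delta$ is linked to a vertex $w'$ of another side. This gives three facts.
\begin{enumerate}
\item[(a)] \emph{Each of $A_x,A_y$ is linked to $X$ or $Y$.} If $d(p,x)\le2\delta$, then $x$ itself links $A_x$ to $X$. Otherwise take $w\in A_x$ with $d(p,w)=2\delta$. The same argument applies to $A_y$.
\item[(b)] \emph{$X$ is linked to $A_x$ or $Y$.} If $d(q,x)\le3\delta$, then $x$ is such a link. Otherwise take $w\in X$ with $d(x,w)=d(x,q)-3\delta$. Then $d(x,w')\le d(x,q)-2\delta\le d(x,p)-\delta$, so $w'\in A_x\cup Y$.
\item[(c)] \emph{$X$ is linked to $A_y$ or $Y$.} If $d(q,z)\le3\delta$, then $z$ is such a link. Otherwise take $w\in X$ with $d(x,w)=d(x,q)+3\delta$. Then $d(x,w')\ge d(x,q)+2\delta\ge d(x,p)+\delta$, so $w'\in A_y\cup Y$.
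\end{enumerate}
So we can pass from $A_x$ to $A_y$, by way of $X$, $Y$ or both, using at most three links. This follows from (a) if $X$ and $Y$ are linked, and from (b) and (c) if they are not. The two vertices of $A$ at distance $\delta$ from $p$ are thus joined outside $B$ by at most three links and at most four geodesics. These geodesics have their ends in $N^{5\delta}[p]$, so each has length at most $10\delta$. Extracting a path and closing it along $A$, we get a cycle of length at most $45\delta$.

Put $D=2\lfloor\delta/5\rfloor\ge\delta/5$. Cut the subpath of $A$ of length $5D\le2\delta$ centered at $p$ into five arcs of length $D$, and let the rest of the cycle be a sixth arc. Non-consecutive arcs are at distance at least $D$. For the first five, this holds because $A$ is a geodesic. For the sixth, it holds because this arc is at distance at least $5D/2$ from $p$, while the middle three lie within distance $3D/2$ of $p$. Taken alternately as subgraphs $C_u$ and paths $P_e$, the six arcs form a $D$-fat $K_3$-minor with at most $225D$ vertices.
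\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}(ii)]
If $G$ is not hyperbolic, then $\sco(G)\ge\tw(K_3)=2$ by Proposition \ref{prop:triangle} and Corollary \ref{cor:linear}. For the other direction we quote, as do \cite{EGG} and \cite{AK}, the earlier theorem that hyperbolic graphs have strong cop number $1$ \cite[Theorem A]{LMR}.
\end{proof}

\section{Alternative games}\label{sec:alt}

Two other objectives for the robber are proposed in \cite[Section 7]{EGG}: staying in a ball forever, and returning infinitely often to a finite set. The proof of Theorem \ref{thm:qi} covers both. The objective matters only in the last step of the proof of \eqref{eq:transfer}, and there it is enough that $h$ sends balls into balls and finite sets to finite sets. Theorem \ref{thm:minor} and Corollary \ref{cor:linear} also hold for both objectives, since the robber of Proposition \ref{prop:robber} never leaves the finite graph $M$.

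\begin{thebibliography}{EGG25}

\bibitem[AH24]{AH} S.~Albrechtsen and M.~Hamann. Asymptotic half-grid and full-grid minors. arXiv:2412.15675.

\bibitem[AK25]{AK} R.~Appenzeller and K.~Klinge. Cops and robbers for hyperbolic and virtually free groups. arXiv:2502.04540.

\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.

\bibitem[BI93]{BI} A.~Berarducci and B.~Intrigila. On the cop number of a graph. \emph{Adv. in Appl. Math.} 14 (1993), 389--403.

\bibitem[CM24]{CM} A.~Cornect and E.~Mart\'inez-Pedroza. The Lamplighter groups have infinite weak cop number. arXiv:2406.11996.

\bibitem[EGG25]{EGG} L.~Esperet, H.~Gahlawat, and U.~Giocanti. Coarse cops and robber in graphs and groups. arXiv:2502.15571.

\bibitem[GP25]{GP} A.~Georgakopoulos and P.~Papasoglu. Graph minors and metric spaces. \emph{Combinatorica} 45 (2025), Paper No.~33.

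\bibitem[HM19]{HM} D.~Hume and J.~M. Mackay. Poorly connected groups. arXiv:1904.04639.

\bibitem[Leh25]{Leh} F.~Lehner. On weak cop numbers of transitive graphs. arXiv:2502.19724.

\bibitem[LMR23]{LMR} J.~Lee, E.~Mart\'inez-Pedroza, and J.~F. Rodr\'iguez-Quinche. Coarse geometry of the cops and robber game. \emph{Discrete Math.} 346 (2023). arXiv:2207.06463.

\bibitem[McS34]{McS} E.~J. McShane. Extension of range of functions. \emph{Bull. Amer. Math. Soc.} 40 (1934), 837--842.

\bibitem[ST93]{ST} P.~D. Seymour and R.~Thomas. Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory Ser. B} 58 (1993), 22--33.

\end{thebibliography}

\end{document}
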